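\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ep}{\mathcal E_p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{Fixed point properties on subspaces of $L_p$ for even $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every even integer $p\geq 4$ there is a finitely generated group which has the fixed point property for all $L_q$ spaces, $1\leq q<\infty$, but acts isometrically without fixed points on a closed subspace of $L_p$. No other $p>1$ allows this. We also show that, for even $p\geq 4$, Hardin's extension theorem for representations of a countable group holds if and only if the group is amenable.
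\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage of fixed point properties from $L_p$ to its closed subspaces.

Following Bader, Furman, Gelander and Monod \cite{BFGM}, a countable group $G$ has \textbf{property $(F_B)$}, for a real Banach space $B$, if every action of $G$ on $B$ by affine isometries has a fixed point. It has \textbf{property $(T_B)$} if, for every linear isometric representation of $G$ on $B$, the quotient by the invariant vectors does not almost have invariant vectors. For Hilbert spaces both are equivalent to Kazhdan's property (T).

The standard way of transferring these properties from $L_p$ to its subspaces is equimeasurability. When $p\notin 2\N$, the theorem of Plotkin \cite{Plotkin} and Rudin \cite{Rudin} says that the numbers $\|\one+\sum v_jf_j\|_p$ determine the joint distribution of the $f_j$. Hardin \cite{Hardin} derived from it an extension theorem for isometries. Its form for groups is \cite[Corollary 2.20]{BFGM}:

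\begin{quote}
(H) If $1<p<\infty$ and $p\neq 4,6,8,\dots$, then every isometric representation on a closed subspace of $L_p$ embeds equivariantly and isometrically into an isometric representation on an $L_p$ space.
\end{quote}

For these $p$, an affine isometric action on a subspace $B$ therefore extends to an $L_p$ space, and $(F_{L_p})$ implies $(F_B)$. The same list of exceptions appears in \cite[Theorems A and B]{BFGM}, and in the work of Gardella and Thiel \cite{GT} on group algebras.

For even $p\geq4$ equimeasurability fails, and individual isometries between subspaces need not extend (see \cite{Rudin}, \cite{Lusky78}, \cite{Rand}). This does not decide whether the exceptions are needed for groups, since (H) allows us to change the embedding of the subspace. Some of them are known to be unnecessary. Higher rank lattices have $(F_B)$ for every uniformly convex $B$, by Oppenheim \cite{Opp} and de Laat and de la Salle \cite{dLdlS}. Recently Cheng \cite{Cheng} answered \cite[Question 4.1]{BFGM} by proving that (T) implies $(T_B)$ for all subspaces and quotients of $L_p$, $1<p<\infty$. To our knowledge the corresponding question for fixed points has remained open: does $(F_{L_p})$ imply $(F_B)$ for subspaces $B$ of $L_p$ when $p$ is even? So has the validity of (H) itself at these exponents.

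We answer both questions in the negative. Our main result, Theorem \ref{t:main}, gives for each even $p\geq 4$ a finitely generated group $N\rtimes \SL_3(\Z)$, with $N$ abelian, which has $(F_{L_q})$ for \emph{every} $q\in[1,\infty)$ and acts without fixed points on a closed subspace of $L_p$. Marrakchi and de la Salle \cite{MdlS} proved that a group with an unbounded action on $L_p$ has one on $L_q$ for every $q>p$. By our example, this monotonicity fails for subspaces.

The starting point is Tursi's treatment of the lattices $L_p(L_q)$ with integer ratio $p/q$ \cite[Section 5]{Tursi}. There the norm of a sublattice records only finitely many moments of a distribution, whereas the relevant automorphisms of the ambient lattice preserve the whole distribution. Two different distributions with matching moments then obstruct homogeneity. We carry this out for a whole group at once. We construct a random field on the group whose moments of order $p$ are translation invariant, while no translation invariant field obeys the same disjointness relations.

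The paper is organized in the following way. Section \ref{s:prelims} fixes notation and contains two lemmas. In Section \ref{s:extension} we construct the random field, and deduce that (H) holds at an even exponent $p\geq4$ exactly for amenable groups.

In Section \ref{s:homogeneity} we enlarge the span of the field to a subspace of $L_p$ with many isometries. Homogeneity turns any unbounded action of its translation group on $L_q$, compatible with these isometries, into a disjointness preserving map. The field rules out such a map.

Section \ref{s:induction} realizes the isometries inside a representation of $\SL_3(\Z)$, and Section \ref{s:failure} proves the main result. Techniques borrowed from other sources are credited where they are used.

\section{Preliminaries}\label{s:prelims}

All spaces are real, and \emph{representations} are by surjective linear isometries. Unless stated otherwise, $p\geq 4$ is a fixed even integer. An $L_q$ space is a space $L_q(\nu)$ for some measure $\nu$, and $L_q=L_q[0,1]$. Two functions are \emph{disjoint} if their product is zero. We write an affine isometric action as $g\cdot v=\rho(g)v+b(g)$, so that $b(gh)=b(g)+\rho(g)b(h)$.

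Let $\Ep$ be the class of normed spaces isometric to a subspace of $L_p$. Ultraproducts of $L_q$ spaces are $L_q$ spaces \cite{Heinrich}, so $\Ep$ is closed under countable increasing unions. It is also closed under completions, finite $\ell_p$-sums and the formation of separable Bochner spaces $L_p(\nu;X)$. On $X\in\Ep$ we have the \emph{moment form}
\[ \langle x_1,\dots,x_p\rangle=\int x_1\cdots x_p . \]
As $\|x\|^p=\langle x,\dots,x\rangle$, polarization shows that the norm and the moment form determine each other. Inside the brackets, $x^{(k)}$ stands for $x$ repeated $k$ times.

An affine isometric action of a countable group on an $L_q$ space leaves invariant a separable closed sublattice. In fixed point questions we may thus assume that the measure is standard and $\sigma$-finite. We use the following facts.

\begin{enumerate}
\item[(P1)] For $1<q<\infty$, an isometric action on a closed subspace of an $L_q$ space with a bounded orbit has a fixed point \cite[Lemma 2.14]{BFGM}. The same holds for actions on $L_1$ spaces \cite{BGM}.
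\item[(P2)] For $q>2$, the Mazur map $f\mapsto \mathrm{sgn}(f)|f|^{q/2}$ is a uniform homeomorphism between the unit spheres of $L_q(\nu)$ and $L_2(\nu)$. It conjugates each representation on $L_q(\nu)$ to an orthogonal one \cite[Theorems 2.16 and 2.17]{BFGM}.
\item[(P3)] $\SL_3(\Z)$ has $(F_{L_q})$ for all $1<q<\infty$ \cite[Theorem B]{BFGM}.
\item[(P4)] If a group acts isometrically with unbounded orbits on an $L_q$ space, it does so on an $L_r$ space for every $r>q$ \cite[Theorem 1]{MdlS}.
\end{enumerate}

\begin{lemma}\label{l:isometries}
Let $q>2$. Linear isometries between subspaces of $L_q$ spaces preserve the quantity $\int |x|^{q-2}y^2$, and hence preserve disjointness. If $U$ is a linear isometry of $L_q(\nu)$ fixing a unit vector $w$, then there is a measure preserving homomorphism $\Theta$ of the measure algebra of $|w|^q\nu$ such that $U(w\one_\Omega)=w\one_{\Theta \Omega}$ for all measurable $\Omega$.
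\end{lemma}

\begin{proof}
The second derivative of $t\mapsto\|x+ty\|^q$ at $0$ is $q(q-1)\int|x|^{q-2}y^2$, which gives the first claim. The vectors $U(w\one_\Omega)$ and $U(w-w\one_\Omega)$ are therefore disjoint with sum $w$. This defines $\Theta$. It preserves measure, complements and disjoint unions, so it is a Boolean homomorphism.
\end{proof}

The next lemma is an equivariant form of the metric cotype inequality for Hilbert space \cite{MN}.

\begin{lemma}\label{l:cotype}
Let $\pi$ be an orthogonal representation of a countable $\Q$-vector space $D$, let $v$ be a unit vector, and put $\delta(d)=\|\pi(d)v-v\|$. If $t$ is a positive integer, $n=t^4$ and $u_1,\dots,u_n\in D$, then
\[ \frac1n\sum_{i=1}^n\delta(tu_i)^2\leq 6\max_{I\subseteq\{1,\dots,n\}}\delta\Big(\frac1t\sum_{i\in I}u_i\Big)^2 . \]
\end{lemma}

\begin{proof}
There is a probability measure $\mu$ on the dual group of $D$ with $\delta(d)^2=\int|\chi(d)-1|^2\,d\mu(\chi)$. Fix $\chi$, and put $z_i=\chi(u_i/t)$ and $s=\sum_i|z_i-1|^2$. Since $\chi(tu_i)=z_i^{t^2}$,
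\[ \frac1n\sum_i|\chi(tu_i)-1|^2\leq\min(4,s). \]
We also have $|1+z_i|/2\leq\exp(-|z_i-1|^2/8)$. For a uniformly random subset $I$, this gives
\[ \mathbb E\,\Big|\prod_{i\in I}z_i-1\Big|^2=2-2\,\mathrm{Re}\prod_i\frac{1+z_i}{2}\geq 2(1-e^{-s/8})\geq\frac16\min(4,s). \]
Now integrate over $\chi$.
\end{proof}

\section{Failure of equivariant extension for even $p$}\label{s:extension}

Let $K$ be a countable non-amenable group. By \cite[Theorem 4.9.2]{CC}, there are a finite set $S\subseteq K$ and elements $s(g)\in S$ such that $g\mapsto gs(g)$ is exactly two-to-one from $K$ onto $K$. Regard $e=(g,s)\in E:=K\times S$ as an arc from $g$ to $gs$, and let $K$ act on $E$ on the left. The indicator function $x^0$ of the arcs $(g,s(g))$ solves the system
\begin{equation}\label{e:paradox}
\sum_{s\in S}x_{(g,s)}=1,\qquad \sum_{s\in S}x_{(gs^{-1},s)}=2\qquad (g\in K).
\end{equation}
No random element of $\{0,1\}^E$ with $K$-invariant law solves \eqref{e:paradox}, because the two sums would have the same expectation.

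We will encode $x^0$ so that moments of order $p$ do not see it, while pairwise relations still certify that a solution exists. The encoding comes from cryptography. It combines the ``multiparty computation in the head'' of Ishai, Kushilevitz, Ostrovsky and Sahai \cite{IKOS} with a variant of the masked multiplication of Ishai, Sahai and Wagner \cite{ISW}.

Put $n=p+1$ and fix a prime $\ell>\max(|S|,2)$. For $y=(y^1,\dots,y^n)\in\F_\ell^n$, let $\mathcal R(y)$ be the set of $n\times n$ matrices $R$ over $\F_\ell$ with
\begin{equation}\label{e:matrix}
R^{ij}+R^{ji}=2y^iy^j,\qquad \sum_{k}R^{ik}=y^i\qquad (1\leq i,j\leq n).
\end{equation}

\begin{lemma}\label{l:matrix}
The set $\mathcal R(y)$ is non-empty if and only if $\sum_iy^i\in\{0,1\}$. In that case, for each $i_0$, deleting row $i_0$ maps $\mathcal R(y)$ bijectively onto a set which depends only on $(y^i)_{i\neq i_0}$.
\end{lemma}

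\begin{proof}
Let $t=\sum_iy^i$. The first family of equations says that the entries of $R$ add up to $t^2$, and the second says that they add up to $t$. So $\mathcal R(y)\neq\emptyset$ implies $t\in\{0,1\}$.

Assume $t\in\{0,1\}$, and consider rows $(R^{ik})_k$, $i\neq i_0$, which satisfy the equations \eqref{e:matrix} with $i,j\neq i_0$. The set of such systems of rows depends only on $(y^i)_{i\neq i_0}$. It is non-empty: take $R^{ij}=y^iy^j$ for $i,j\neq i_0$, and use $R^{ii_0}$ to adjust the row sums. The first family of equations determines a unique missing row. The entries of the completed matrix add up to $t^2=t$, so the missing row has sum $y^{i_0}$, as required.
\end{proof}

Let $\Sigma_1\subseteq\F_\ell^E$ be the set of solutions of \eqref{e:paradox} modulo $\ell$, and let $\Sigma_0$ be the compact group of solutions of the corresponding homogeneous system. The coset $\Sigma_1=x^0+\Sigma_0$ carries a unique $\Sigma_0$-invariant probability measure, which we also call Haar measure. Both Haar measures are $K$-invariant.

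Choose $y^1,\dots,y^{n-1}\in\Sigma_0$ independently according to Haar measure, and put $y^n=x^0-\sum_{i<n}y^i\in\Sigma_1$. Given these, choose $R_e$ uniformly in $\mathcal R(y^1_e,\dots,y^n_e)$, independently for $e\in E$. Let $Z^i_e$ be the pair consisting of $y^i_e$ and row $i$ of $R_e$. If $E_1$ is the finite set of arcs starting or ending at $1\in K$, we define
\[ V_{g,i}=(Z^i_{ge})_{e\in E_1},\qquad \xi_{g,i,a}=\one_{\{V_{g,i}=a\}}. \]
Here $a$ ranges over the finite alphabet $(\F_\ell^{n+1})^{E_1}$. Let $X_K\in\Ep$ be the linear span of the functions $\xi_{g,i,a}$ in the $L_p$ space of the underlying probability measure. It contains the unit vector $\one=\sum_a\xi_{g,i,a}$.

\begin{proposition}\label{p:action}
The formula $h\,\xi_{g,i,a}=\xi_{hg,i,a}$ defines a representation of $K$ on $X_K$.
\end{proposition}

\begin{proof}
Fix $i_0$. The $y^i$ with $i\neq i_0$ are independent and Haar distributed, so their joint law is $K$-invariant. By Lemma \ref{l:matrix}, given $y^1,\dots,y^n$, the matrices $R_e$ with row $i_0$ deleted are independent and uniform on sets determined by $(y^i_e)_{i\neq i_0}$. Hence the law of $(V_{g,i})_{g\in K,\,i\neq i_0}$ is $K$-invariant.

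A product of $p$ of the functions $\xi_{g,i,a}$ omits some index $i_0$, since $n>p$. Its expectation is therefore unchanged by translation. So is the $p$-th power of the norm of any linear combination of these functions.
\end{proof}

\begin{proposition}\label{p:obstruction}
Let $q>2$ and let $\rho$ be a representation of $K$ on $L_q(\nu)$. Suppose that $w$ and $\zeta_{g,i,a}$ are elements of $L_q(\nu)$ such that
\begin{enumerate}
\item $\rho(h)\zeta_{g,i,a}=\zeta_{hg,i,a}$ for all $h,g,i,a$;
\item $\sum_a\zeta_{g,i,a}=w$ for all $g,i$;
\item $\zeta_{g,i,a}\,\zeta_{g',i',a'}=0$ whenever $\xi_{g,i,a}\,\xi_{g',i',a'}=0$.
\end{enumerate}
Then $w=0$.
\end{proposition}

\begin{proof}
Suppose $w\neq0$, and normalize it. By (1) and (2), $w$ is invariant. By (2) and (3), $\zeta_{g,i,a}=w\one_{\{W_{g,i}=a\}}$ for some random variables $W_{g,i}$ on the probability space $(\supp\, w,|w|^q\nu)$. By Lemma \ref{l:isometries}, the joint law of all the $W_{g,i}$ is $K$-invariant.

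By (3), every almost sure relation involving at most two of the $V_{g,i}$ also holds almost surely for the corresponding $W_{g,i}$. First, $V_{g,i}$ and $V_{gs,i}$ assign the same value to the arc $(g,s)$. Thus $W$ defines unambiguous values $\tilde y^i_e$ and matrices $\tilde R_e$. Second, the linear equations at $g$ satisfied by $y^i$ involve only $V_{g,i}$. Thus $\tilde y^i\in\Sigma_0$ for $i<n$, and $\tilde y^n\in\Sigma_1$. Third, each equation \eqref{e:matrix} at the arc $(g,s)$ involves only $V_{g,i}$ and $V_{g,j}$. Thus $\tilde R_e\in\mathcal R(\tilde y^1_e,\dots,\tilde y^n_e)$.

It follows that $x=\sum_i\tilde y^i$ lies in $\Sigma_1$ and, by Lemma \ref{l:matrix}, in $\{0,1\}^E$. Since $\ell>\max(|S|,2)$, it solves \eqref{e:paradox} over the integers. Its law is $K$-invariant, which is impossible.
\end{proof}

\begin{theorem}\label{t:amenable}
Let $p\geq4$ be even. A countable group $K$ is amenable if and only if every representation of $K$ on a closed subspace of $L_p$ embeds equivariantly and isometrically into a representation on an $L_p$ space.
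\end{theorem}

\begin{proof}
Suppose $K$ is not amenable. If $T$ were such an embedding of the completion of $X_K$, then by Lemma \ref{l:isometries} the vectors $T\xi_{g,i,a}$ and $w=T\one$ would contradict Proposition \ref{p:obstruction}.

The converse is a standard averaging argument (compare \cite[Theorem 9.1]{NP}). Let $\pi$ be a representation on $B\subseteq L_p$ and let $(F_k)$ be a left F\o lner sequence. Define isometric embeddings $T_k:B\to\ell_p(K;L_p)$ by
\[ (T_kx)(g)=|F_k|^{-1/p}\,\one_{F_k}(g)\,\pi(g^{-1})x . \]
If $\lambda$ denotes left translation, then $\|\lambda(h)T_kx-T_k\pi(h)x\|\to0$ for all $h$ and $x$. So $(T_k)$ defines an equivariant isometric embedding into an ultrapower of $\ell_p(K;L_p)$.
\end{proof}

\section{Homogeneity over disjoint vectors}\label{s:homogeneity}

We now add isometries to $X_K$, in the spirit of Lusky's embeddings into almost transitive spaces \cite{Lusky79}. The existing isometries must extend to the larger space, although they preserve only moments. This is possible because independent gluing along disjoint vectors can be described by moments alone.

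\begin{lemma}\label{l:hnn}
Let $\Gamma$ be a countable group with a representation on $X\in\Ep$. Let $(e_1,\dots,e_k)$ and $(f_1,\dots,f_k)$ be two tuples of pairwise disjoint unit vectors in $X$. Then there are $X'\in\Ep$ containing $X$ and a representation of the free product $\Gamma'=\Gamma*\langle\tau\rangle$ on $X'$ which extends the given one and satisfies $\tau e_j=f_j$ for all $j$.
\end{lemma}

\begin{proof}
We first glue two spaces. Let $Y\subseteq L_p(\Omega)$ and $Z\subseteq L_p(\Omega')$ contain tuples $(h_j)$ and $(h'_j)$ of pairwise disjoint unit vectors, with supports $\Omega_j$ and $\Omega'_j$. Let $\Omega_0$ and $\Omega_0'$ be the complements of the unions of these supports. On the measure space
\[ \Omega_0\sqcup\Omega'_0\sqcup\bigsqcup_j(\Omega_j\times\Omega'_j), \]
represent $y\in Y$ by $(y,0,(y\otimes h'_j)_j)$ and $z\in Z$ by $(0,z,(h_j\otimes z)_j)$. Both maps are isometric, and they identify $h_j$ with $h'_j$. If $a,b\geq1$ and $a+b=p$, then Fubini's theorem gives
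\begin{equation}\label{e:markov}
\langle y_1,\dots,y_a,z_1,\dots,z_b\rangle=\sum_j\langle y_1,\dots,y_a,h_j^{(b)}\rangle\,\langle h_j^{(a)},z_1,\dots,z_b\rangle .
\end{equation}

Now consider the Bass--Serre tree with vertex set $\Gamma'/\Gamma$ and one edge from $g\Gamma$ to $g\tau\Gamma$ for each $g\in\Gamma'$. Let $W$ be the quotient of $\R\Gamma'\otimes_{\R\Gamma}X$ by the relations $g\tau\otimes e_j=g\otimes f_j$. Thus $W$ is obtained by placing a copy of $X$ at each vertex and gluing adjacent copies along a $k$-tuple $(h_j)$ attached to the edge. Call a symmetric $p$-linear form on the span of a subtree \emph{admissible} if it is the moment form on each copy of $X$ and, for each edge of the subtree, it satisfies \eqref{e:markov} whenever the $y$'s and the $z$'s come from opposite sides of that edge.

Exhaust the tree by finite subtrees, adding one leaf at a time. Suppose that the span $Y$ of the current subtree has a unique admissible form, and that this form is induced by a linear map into $L_p$. Let $Z$ be the copy of $X$ at the new leaf. The identity \eqref{e:markov} for the new edge determines the form on $Y+Z$, and the gluing above realizes it in an $L_p$ space.

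We check that the identity for an old edge persists. By symmetry, suppose that $Z$ lies on the side of the $z$'s. By multilinearity we may assume that $c\geq1$ of the $z$'s belong to $Z$ and that the others come from the old part of that side. By the identity for the new edge, in any bracket whose other entries lie in $Y$, these $c$ entries can be replaced by a linear combination of the tuples $h_l^{(c)}$ attached to the new edge. The coefficients do not depend on the other entries. Making this replacement on both sides reduces the identity to the old one.

So $W$ has a unique admissible form. By uniqueness it is $\Gamma'$-invariant. Let $X'$ be the quotient of $W$ by the kernel of the seminorm $\langle x^{(p)}\rangle^{1/p}$. This is an increasing union of members of $\Ep$, and it has the required properties.
\end{proof}

From now on, $K$ is the free group of rank two.

\begin{proposition}\label{p:homogeneous}
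There are a Banach space $X\in\Ep$ containing $X_K$, a countable free group $\Gamma\supseteq K$ with a representation on $X$ extending that of $K$, and a countable $\Gamma$-invariant $\Q$-subspace $D\subseteq X$ containing all the $\xi_{g,i,a}$, such that:
\begin{enumerate}
\item[(D1)] every $d\in D$ with $\|d\|\leq2$ equals $\gamma\one+\gamma'\one$ for some $\gamma,\gamma'\in\Gamma$;
\item[(D2)] if $u,u'\in D$ are disjoint and $n\geq1$, then there are $\gamma_1,\dots,\gamma_n\in\Gamma$ fixing $u'$ such that $\gamma_1u,\dots,\gamma_nu$ are pairwise disjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
We build increasing sequences of spaces and groups, starting from $X_K$ and $K$. At each stage $D$ is the $\Q$-span of the orbits of the $\xi_{g,i,a}$. We may always add a summand $\ell_p^n$ on which the current group acts trivially. In particular we may assume that the dimension is at least two.

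A vector of norm at most $2$ is then a sum of two unit vectors, by connectedness of the sphere. Two applications of Lemma \ref{l:hnn} with $k=1$ give (D1) for this vector. For an instance of (D2) with $u\neq0$, add a summand $\ell_p^n$ with basis $(\delta_i)$. Apply the lemma $n$ times, to map $u/\|u\|$ to $\delta_i$ while fixing $u'/\|u'\|$. If $u'=0$ we simply omit it.

Each stage creates countably many requirements, and a requirement stays satisfied once it has been met. So all of them can be met in a sequence of steps. Take the union of the groups and the completed union of the spaces.
\end{proof}

The next proposition links arbitrary affine actions to Proposition \ref{p:obstruction}. Its first step is modelled on the splitting of cocycles of product groups \cite[Theorem C]{BFGM}.

\begin{proposition}\label{p:bounded}
Let $q>2$. If $D\rtimes\Gamma$ acts by affine isometries on an $L_q$ space and $\Gamma$ has a fixed point, then the orbits of $D$ are bounded.
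\end{proposition}

\begin{proof}
Assume that $\Gamma$ fixes the origin. For $d,d'\in D$ and $\gamma\in\Gamma$ we have $b(\gamma d)=\rho(\gamma)b(d)$, where $\gamma d$ denotes the image of $d$ in $D$, and
\begin{equation}\label{e:commute}
b(d+d')-b(d)-b(d')=(\rho(d)-1)b(d')=(\rho(d')-1)b(d).
\end{equation}
The function $\varphi(d)=\|b(d)\|$ is subadditive and $\Gamma$-invariant. By (D1), for positive integers $t$ and $r$,
\begin{equation}\label{e:growth}
\varphi(td)\leq2\varphi(tr\one)\leq 2r\varphi(t\one)\qquad\text{whenever }\|d\|\leq2r.
\end{equation}

Suppose that $\varphi$ is unbounded. By \eqref{e:growth} there are positive integers $t_k$ with $\varphi(t_k\one)\to\infty$. Fix a free ultrafilter on $\N$, along which all limits below are taken. In the corresponding ultrapower, which is an $L_q$ space, define
\[ \beta(d)=\Big(\frac{b(t_kd)}{\varphi(t_k\one)}\Big)_k . \]
Then $\beta$ is equivariant for the ultrapower representation of $\Gamma$. Moreover $\|\beta(\one)\|=1$, and $\|\beta(d)\|\leq\|d\|+2$ by \eqref{e:growth}. In the next two steps, $u,u'\in D$ are disjoint and $\|u\|\leq1$.

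\smallskip
\emph{Step 1: $\beta(u+u')=\beta(u)+\beta(u')$.} By \eqref{e:commute} this is clear if $\beta(u')=0$. Otherwise $\varphi(t_ku')\to\infty$. Put $v_k=b(t_ku')/\varphi(t_ku')$. Since $\varphi(t_ku')/\varphi(t_k\one)$ is bounded, it is enough to prove that $\|\rho(t_ku)v_k-v_k\|\to0$.

By \eqref{e:commute} and \eqref{e:growth}, for every $d\in D$ with $\|d\|\leq1$,
\[ \|\rho(d)v_k-v_k\|\leq\frac{2\varphi(d)}{\varphi(t_ku')}\leq\frac{4\varphi(\one)}{\varphi(t_ku')}. \]
Use (P2) to transfer $\rho$ and $v_k$ to a Hilbert space, and let $\delta_k$ be the resulting displacement function, as in Lemma \ref{l:cotype}. Then $\eta_k:=\sup_{\|d\|\leq1}\delta_k(d)\to0$.

Apply (D2) with $n=t_k^4$, and put $u_i=\gamma_iu$. As $\rho(\gamma_i)$ fixes $v_k$, we have $\delta_k(t_ku_i)=\delta_k(t_ku)$ for all $i$. The $u_i$ are disjoint and $p\geq4$, so for every $I$,
\[ \Big\|\frac1{t_k}\sum_{i\in I}u_i\Big\|\leq\frac{n^{1/p}}{t_k}\leq1 . \]
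Lemma \ref{l:cotype} gives $\delta_k(t_ku)^2\leq6\eta_k^2\to0$. A second use of (P2) completes the step.

\smallskip
\emph{Step 2: $\beta(u)$ and $\beta(u')$ are disjoint.} Take any $n$, apply (D2), and put $x_i=\beta(\gamma_iu)$ and $x'=\beta(u')$. By Step 1 and induction, for every $I$,
\[ \Big\|\sum_{i\in I}x_i\Big\|=\Big\|\beta\Big(\sum_{i\in I}\gamma_iu\Big)\Big\|\leq3n^{1/p}. \]
Hence $\|\sum_i\pm x_i\|\leq6n^{1/p}$ for all signs. Averaging over the signs, and using $q\geq2$, we get $\|(\sum_ix_i^2)^{1/2}\|\leq6n^{1/p}$. Each $\gamma_i$ fixes $x'$ and maps $\beta(u)$ to $x_i$. By Lemma \ref{l:isometries} and H\"older's inequality,
\[ n\int|x'|^{q-2}\beta(u)^2=\int|x'|^{q-2}\sum_ix_i^2\leq36\,\|x'\|^{q-2}n^{2/p}. \]
Letting $n\to\infty$ shows that $x'\beta(u)=0$.

\smallskip
The $\xi_{g,i,a}$ have norm at most $1$, and for fixed $(g,i)$ they are disjoint with sum $\one$. By the two steps, $\zeta_{g,i,a}=\beta(\xi_{g,i,a})$ and $w=\beta(\one)$ satisfy the hypotheses of Proposition \ref{p:obstruction}. This contradicts $\|\beta(\one)\|=1$.
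\end{proof}

\section{Extension to a representation of $\SL_3(\Z)$}\label{s:induction}

The free group $\Gamma$ has no fixed point property of its own, so we replace it by $\Lambda=\SL_3(\Z)$. Ordinary induction from a free subgroup would lead to a group resembling a wreath product, and wreath products act on spaces with walls. We instead arrange that finitely many translates of one subspace fit inside a single translate. The construction was suggested by the highly transitive actions of Hull and Osin \cite{HO}. It rests on a ping-pong lemma of a standard kind (compare \cite{BCH}).

\begin{lemma}\label{l:pingpong}
For every finite $S\subseteq\Lambda$ there is $g\in\Lambda$ such that
\[ s_0g^{n_1}s_1\cdots g^{n_k}s_k\neq1 \]
whenever $k\geq1$, the $n_j$ are non-zero integers, the $s_j$ lie in $S$, and $s_1,\dots,s_{k-1}\neq1$.
\end{lemma}

\begin{proof}
Take $g_0\in\Lambda$ with eigenvalues $\theta,1,\theta^{-1}$, where $\theta>1$. Let $v_\pm$ be eigenvectors for $\theta^{\pm1}$, and let $l_\pm$ be the corresponding coordinate functionals of an eigenbasis.

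An element $s\neq1$ of $\Lambda$ is not scalar. The span of its conjugates under $\SL_3(\R)$ thus contains all matrices of trace zero. Consequently none of the four polynomials $h\mapsto l_\pm(h^{-1}shv_\pm)$ vanishes identically on $\SL_3(\R)$. Since $\Lambda$ is Zariski dense in the irreducible variety $\SL_3$, we may conjugate $g_0$ in $\Lambda$ and assume that $l_\pm(sv_\pm)\neq0$ for all $s\in S\setminus\{1\}$ and all four choices of signs.

In the projective plane, let $P=\{[v_+],[v_-]\}$ and let $L$ be the union of the lines $\ker l_\pm$. Choose a point $z\notin SP$ with $Sz\cap L=\emptyset$. Choose a compact neighborhood $U$ of $P$ such that $z\notin SU$ and $(S\setminus\{1\})U$ misses $L$. The compact set $Q=Sz\cup(S\setminus\{1\})U$ misses $L$, so there is $n_0$ with $g_0^nQ\subseteq U$ for all $|n|\geq n_0$. For $g=g_0^{n_0}$, each word in the statement maps $z$ into $s_0U$, and hence moves $z$.
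\end{proof}

Fix a generating set $A\subseteq\Lambda$ containing $1$, of cardinality $m^p$ for some integer $m\geq2$. Give $C=A^{\N}$ the uniform product measure, and write $az$ for the sequence $z$ prefixed by $a$. Let $Y$ be the countable set of locally constant maps $C\to\Gamma$. We treat the elements of $A\sqcup Y$ as letters. For $y\in Y$ put $yz=z$ and $\theta_y(z)=y(z)$, and for $a\in A$ put $\theta_a(z)=m\cdot\mathrm{id}_X$. Each letter $s$ defines an isometric embedding $\sigma_s$ of $L_p(C;X)$ into itself by
\[ (\sigma_sf)(sz)=\theta_s(z)f(z),\qquad \sigma_sf=0\text{ outside }sC. \]

\begin{proposition}\label{p:induction}
There are a Banach space $B\in\Ep$ containing $L_p(C;X)$, a representation of $\Lambda$ on $B$, and elements $w$ and $c_y$ $(y\in Y)$ of $\Lambda$ with the following property. If $c_a=wa$ for $a\in A$, then $c_sf=\sigma_sf$ for every letter $s$ and every $f\in L_p(C;X)$.
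\end{proposition}

\begin{proof}
Apply Lemma \ref{l:pingpong} to $S=AA^{-1}$, which is symmetric and contains $A$. Fix $s_*\in S\setminus\{1\}$ and put $g_j=g^js_*g^j$ for $j\geq1$. Let $w=g_1$, and let the $c_y$ be distinct elements $g_j$ with $j\geq2$.

Consider a non-empty reduced word in the letters and their inverses which has no subword $a'^{-1}a$ with $a,a'\in A$. We claim that its image under $s\mapsto c_s$ is not $1$. The image has the form $u_0g_{j_1}^{\pm1}u_1\cdots g_{j_k}^{\pm1}u_k$ with $u_i\in S$. Two consecutive factors $g_j^{\pm1}$ and $g_j^{\mp1}$ can only come from a subword $aa'^{-1}$ with $a\neq a'$, and then the coefficient between them is not $1$. After substituting $g_j=g^js_*g^j$ and merging adjacent powers of $g$, we therefore obtain a word as in Lemma \ref{l:pingpong}. This proves the claim.

Define a graph on $\Lambda\times C$ by drawing an edge labelled $s$ from $(\lambda c_s,z)$ to $(\lambda,sz)$, for all $\lambda$, $z$ and $s$. Each vertex has one outgoing edge and at most one incoming edge with each label. As the sets $aC$ are disjoint, it has only one incoming edge with a label in $A$. Hence a non-trivial path without backtracking, read from right to left, spells a word as in the claim. The path multiplies the first coordinate on the right by the inverse of the image of that word. It follows that the graph is a forest, and that each component meets each set $\{\lambda\}\times C$ at most once.

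Give $\Lambda\times C$ the product of counting measure and the measure on $C$. Enumerating $\Lambda$, and choosing in each component the vertex whose first coordinate comes earliest, we obtain a measurable transversal $T$ of the components. Let $B$ be the space of measurable maps $F:\Lambda\times C\to X$, modulo null sets, such that
\[ F(\lambda,sz)=\theta_s(z)F(\lambda c_s,z)\quad\text{for all }\lambda,s,z,\qquad \|F\|^p:=\int_T\|F\|_X^p<\infty . \]
Since the graph is a forest, restriction to $T$ identifies $B$ with $L_p(T;X)$, so $B\in\Ep$. The map $z\mapsto az$ multiplies measure by $m^{-p}$. Therefore the measure with density $\|F\|_X^p$ is preserved by each of the countably many partial bijections given by the edges, and the norm does not depend on the choice of measurable transversal. In particular, $(\mu F)(\lambda,z)=F(\mu^{-1}\lambda,z)$ defines a representation of $\Lambda$ on $B$.

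Identify $f\in L_p(C;X)$ with the element $F\in B$ which satisfies $F(1,z)=f(z)$ and vanishes on the components missing $\{1\}\times C$. This is isometric, as one sees by using a transversal containing $\{1\}\times C$. The map $c_sF$ takes the value $f(z)$ at $(c_s,z)$, and hence the value $\theta_s(z)f(z)$ at $(1,sz)$. It vanishes on all components not containing one of these vertices. Thus $c_sf=\sigma_sf$.
\end{proof}

\section{Failure of the fixed point property for subspaces}\label{s:failure}

We can now prove the main result. Its last step is a nearest point argument of the kind used by Shalom \cite{Shalom} and Mimura \cite{Mimura} to upgrade relative fixed point properties.

\begin{theorem}\label{t:main}
For every even integer $p\geq4$ there is a finitely generated group $G=N\rtimes\SL_3(\Z)$, with $N$ abelian, such that:
\begin{enumerate}
\item every affine isometric action of $G$ on an $L_q$ space, $1\leq q<\infty$, has a fixed point;
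\item $G$ has an affine isometric action on a closed subspace of $L_p$ in which every non-trivial element of $N\neq\{0\}$ acts as a non-trivial translation. In particular, this action has no fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be as in Proposition \ref{p:induction}. Let $M\subseteq L_p(C;X)$ be the group of locally constant maps $C\to D$, and identify $D$ with the constant maps. Let $N$ be the additive subgroup of $B$ generated by the sets $\lambda M$, $\lambda\in\Lambda$, and put $G=N\rtimes\Lambda$. The natural affine action of $G$ on $B$ gives (2).

An element $f\in M$ takes finitely many values. By (D1), for a sufficiently large integer $r$ there are $y,y'\in Y$ such that
\begin{equation}\label{e:two}
f=c_y(r\one)+c_{y'}(r\one).
\end{equation}
Hence $G$ is generated by $\Lambda$ and the single element $\one\in N$.

By (P1) and (P4), it is enough to prove (1) for $q>2$. Let $G$ act on such an $L_q$ space. By (P3) we may assume that $\Lambda$ fixes the origin. Send each free generator $\gamma$ of $\Gamma$ to $c_y$, where $y$ is the constant map with value $\gamma$. Together with the inclusion $D\subseteq N$, this defines a homomorphism $D\rtimes\Gamma\to G$. By Proposition \ref{p:bounded}, the cocycle $b$ is bounded on $D$. Its norm is subadditive and $\Lambda$-invariant on $N$, so by \eqref{e:two} it is bounded on $M$. By (P1), the closed convex set $\Fix(M)$ of points fixed by $M$ is non-empty.

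Let $x$ be the unique point of least norm in $\Fix(M)$. For each $\lambda\in\Lambda$, the unique point of least norm in $\Fix(\lambda M)$ is $\rho(\lambda)x$. If $a\in A$, then $waM=\sigma_aM\subseteq M$. Thus $x$ belongs to $\Fix(waM)$, and it has the same norm as $\rho(wa)x$. By uniqueness,
\[ \rho(wa)x=x\qquad(a\in A). \]
Taking $a=1$ shows that $w$ fixes $x$. Hence every $a\in A$ fixes $x$. So $x$ is fixed by $\Lambda$ and by $M$, and these generate $G$.
\end{proof}

\begin{corollary}
Let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item every finitely generated group with the fixed point property for $L_p$ spaces has $(F_B)$ for all closed subspaces $B$ of $L_p$;
\item $p\notin\{4,6,8,\dots\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{t:main} shows that (1) implies (2). Assume (2), and let such a group act on $B$. By (H), the linear part extends to an $L_p$ space, and the same cocycle defines an affine action there. That action has a fixed point, so the cocycle is bounded. Now apply (P1).
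\end{proof}

The failure of (H) is also much stronger than Theorem \ref{t:amenable} indicates, and cannot be repaired by renorming or by changing the exponent.

\begin{corollary}
For every even $p\geq4$ there is a representation of $\SL_3(\Z)$ on a non-zero closed subspace of $L_p$ which admits no non-zero bounded equivariant operator into any representation on an $L_q$ space, $1\leq q<\infty$.
\end{corollary}

\begin{proof}
Take the closed linear span of $N$ in $B$. If $T$ is such an operator, then $G$ acts on its target space, with $f\in N$ acting as translation by $Tf$. This action has a fixed point, so $T$ vanishes on $N$.
\end{proof}

\begin{remark}
For the group $G$ of Theorem \ref{t:main}, consider the set of $q\in(1,\infty)$ such that $G$ acts without fixed points on some closed subspace of $L_q$. It contains $p$, and by (H) it consists of even integers. This contrasts with (P4), by which the corresponding set for $L_q$ spaces is always empty or a half-line. On the other hand, $G$ has property (T), so by \cite{Cheng} it has $(T_B)$ for all these subspaces. The even exponents are thus exceptional for fixed points, although they are not exceptional for spectral gap.
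\end{remark}

\begin{thebibliography}{99}

\bibitem{BFGM} U. Bader, A. Furman, T. Gelander and N. Monod, Property (T) and rigidity for actions on Banach spaces, \emph{Acta Math.} 198 (2007), 57--105.

\bibitem{BGM} U. Bader, T. Gelander and N. Monod, A fixed point theorem for $L^1$ spaces, \emph{Invent. Math.} 189 (2012), 143--148.

\bibitem{BCH} M. Bekka, M. Cowling and P. de la Harpe, Some groups whose reduced $C^*$-algebra is simple, \emph{Publ. Math. IH\'ES} 80 (1994), 117--134.

\bibitem{CC} T. Ceccherini-Silberstein and M. Coornaert, \emph{Cellular Automata and Groups}, Springer, 2010.

\bibitem{Cheng} Q. Cheng, Kazhdan's property (T) for subspaces and quotients of $L_p$-spaces, arXiv:2609.01447.

\bibitem{GT} E. Gardella and H. Thiel, Group algebras acting on $L^p$-spaces, \emph{J. Fourier Anal. Appl.} 21 (2015), 1310--1343.

\bibitem{Hardin} C. D. Hardin, Isometries on subspaces of $L^p$, \emph{Indiana Univ. Math. J.} 30 (1981), 449--465.

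\bibitem{Heinrich} S. Heinrich, Ultraproducts in Banach space theory, \emph{J. Reine Angew. Math.} 313 (1980), 72--104.

\bibitem{HO} M. Hull and D. Osin, Transitivity degrees of countable groups and acylindrical hyperbolicity, \emph{Israel J. Math.} 216 (2016), 307--353.

\bibitem{IKOS} Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, Zero-knowledge from secure multiparty computation, \emph{Proc. STOC 2007}, 21--30.

\bibitem{ISW} Y. Ishai, A. Sahai and D. Wagner, Private circuits: securing hardware against probing attacks, \emph{Proc. CRYPTO 2003}, 463--481.

\bibitem{dLdlS} T. de Laat and M. de la Salle, Actions of higher rank groups on uniformly convex Banach spaces, arXiv:2303.01405.

\bibitem{Lusky78} W. Lusky, Some consequences of Rudin's paper ``$L_p$-isometries and equimeasurability'', \emph{Indiana Univ. Math. J.} 27 (1978), 859--866.

\bibitem{Lusky79} W. Lusky, A note on rotations in separable Banach spaces, \emph{Studia Math.} 65 (1979), 239--242.

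\bibitem{MdlS} A. Marrakchi and M. de la Salle, Isometric actions on $L_p$-spaces: dependence on the value of $p$, \emph{Compos. Math.} 159 (2023); arXiv:2001.02490.

\bibitem{MN} M. Mendel and A. Naor, Metric cotype, \emph{Ann. of Math.} 168 (2008), 247--298.

\bibitem{Mimura} M. Mimura, Superintrinsic synthesis in fixed point properties, arXiv:1505.06728.

\bibitem{NP} A. Naor and Y. Peres, $L_p$ compression, traveling salesmen, and stable walks, \emph{Duke Math. J.} 157 (2011), 53--108.

\bibitem{Opp} I. Oppenheim, Banach property (T) for $\SL_n(\Z)$ and its applications, \emph{Invent. Math.} 234 (2023), 893--930.

\bibitem{Plotkin} A. I. Plotkin, Continuation of $L^p$-isometries, \emph{J. Soviet Math.} 2 (1974), 143--165.

\bibitem{Rand} B. Randrianantoanina, On isometric stability of complemented subspaces of $L_p$, \emph{Israel J. Math.} 113 (1999), 45--60.

\bibitem{Rudin} W. Rudin, $L^p$-isometries and equimeasurability, \emph{Indiana Univ. Math. J.} 25 (1976), 215--228.

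\bibitem{Shalom} Y. Shalom, The algebraization of Kazhdan's property (T), \emph{Proc. ICM 2006}, vol. II, 1283--1310.

\bibitem{Tursi} M. A. Tursi, Approximate ultrahomogeneity in $L_pL_q$ lattices, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
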